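\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\remark}{\medbreak\noindent\textit{Remark.} }

\begin{document}
\title{Toeplitz flows with prescribed ordered K-theory\\ and prescribed invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\o ynes proved that every simple dimension group with noncyclic rational subgroup is the $K^0$-group of a Toeplitz flow of any given finite topological entropy. We show that the whole measurable dynamics can be prescribed together with $K^0$. Any symbolic extension of the relevant odometer with the right simplex of invariant measures is isomorphic, for all these measures at once, to a Toeplitz flow with the given $K^0$-group, on the smallest alphabet that entropy permits. This holds for all infinite residually finite amenable groups. We deduce a characterization of the pairs ($K^0$-group, entropy function) of Toeplitz flows on $a$ letters. For dimension groups with countably many extreme states we also characterize the possible families of ergodic systems. Two examples show that this last characterization fails for general simplices.
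\end{abstract}

\section{Introduction.}

Toeplitz flows are the minimal subshifts that are almost one-to-one extensions of odometers. Their ergodic theory is known to be very flexible. Downarowicz \cite{D1} realized every metrizable Choquet simplex as the set of invariant measures of such a flow. Downarowicz and Serafin \cite{DS} realized every bounded nonnegative upper semicontinuous affine function on the simplex as the entropy function. Downarowicz and Lacroix \cite{DL}, extending a theorem of Furstenberg and Weiss, replaced topological extensions by almost one-to-one extensions with isomorphic invariant measures, and so obtained strictly ergodic Toeplitz models. None of these theorems prescribes the orbit structure.

The orbit structure is described by the ordered group $K^0$, which classifies Cantor minimal systems up to strong orbit equivalence \cite{GPS}. Building on Gjerde and Johansen \cite{GJ} and on Sugisaki \cite{Su1,Su2}, H\o ynes \cite{H} determined the $K^0$-groups of Toeplitz flows and showed that each of them occurs with every finite topological entropy. Cecchi-Bernales and Donoso \cite{CD} have recently added bounds on the complexity function. Ormes \cite{O}, and Kornfeld and Ormes \cite{KO}, prescribed the isomorphism types of one, respectively countably many, ergodic measures within a strong orbit equivalence class. Their theorems concern general Cantor minimal systems, for which expansiveness imposes no constraint. For residually finite amenable groups, Cortez and Petite \cite{CP2} constructed Toeplitz flows with a given simplex and a given odometer, and for $\Z^d$ with a given Toeplitz orbit equivalence class. See also \cite{CG} for Furstenberg--Weiss extensions of group actions, and \cite{Dr} for strictly ergodic Toeplitz $\Z^d$-flows of given entropy.

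Here we prescribe the two structures at the same time. The outcome is that the K-theory and the ergodic theory of a Toeplitz flow have only the odometer and the simplex in common. One might hope for more, by analogy with the theorem of Ormes: that a Toeplitz model exists as soon as the odometer is a \emph{measurable} factor of every ergodic measure and the entropy function is finite and upper semicontinuous. We prove this when there are countably many ergodic measures, and disprove it in general.

\section{Main results}

Definitions are given in Section \ref{sec:def}. Throughout, $\Lambda$ is an alphabet with $a\geq2$ letters and $S_u(G)$ is the state space of $(G,u)$. The entropy function $h_X\colon\mu\mapsto h(\mu)$ of a flow $X$ is regarded as a function on the states of $K^0(X)$. Call $(G,u,\varphi)$ an \emph{admissible triple} if $(G,u)$ is a simple dimension group with order unit and $\varphi\colon S_u(G)\to[0,\log a)$ is affine and upper semicontinuous. An isomorphism of triples is a unital order isomorphism that matches the functions.

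\begin{theorem}\label{th:Z}
Up to isomorphism, the triples $(K^0(X),[1],h_X)$ of Toeplitz flows $X\subseteq\Lambda^{\Z}$ are exactly the admissible triples $(G,u,\varphi)$ with $\Q(G,u)$ noncyclic.
\end{theorem}

The realization theorems of \cite{H} correspond to constant $\varphi$. In the next three theorems $\Gamma$ is a countably infinite amenable group, $\Omega=\varprojlim\Gamma/\Gamma_j$ is a free odometer, and $\Q(\Omega)=\bigcup_j[\Gamma:\Gamma_j]^{-1}\Z$. For $\Gamma=\Z^d$, every noncyclic subgroup of $\Q$ containing $\Z$ has this form.

\begin{theorem}\label{th:groups}
\begin{enumerate}[(i)]
\item Every admissible triple with $\Q(G,u)=\Q(\Omega)$ is isomorphic to $(K^0(X),[1],h_X)$ for some Toeplitz flow $X\subseteq\Lambda^\Gamma$ over $\Omega$.
\item Up to isomorphism, the triples $(K^0(X)/\Inf,[1],h_X)$ of Toeplitz flows $X\subseteq\Lambda^\Gamma$ over $\Omega$ are exactly the admissible triples with $\Inf(G)=0$ and $\Q(G,u)\supseteq\Q(\Omega)$.
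\end{enumerate}
\end{theorem}

Both results rest on the following theorem.

\begin{theorem}\label{th:model}
Let $(G,u)$ be a simple dimension group with $\Q(G,u)=\Q(\Omega)$. Let $Z$ be a zero-dimensional extension of $\Omega$, and let $\tau\mapsto\mu_\tau$ be an affine homeomorphism of $S_u(G)$ onto a closed face $\cK$ of the simplex $M(Z)$ of invariant measures. Assume that
\begin{equation}\label{eq:hyp}
\sup_{\mu\in\cK}h(\mu)<\log a,\qquad \inf_P\,\sup_{\mu\in\cK}\big(h(\mu)-h(\mu,P)\big)=0,
\end{equation}
where $P$ ranges over the finite clopen partitions of $Z$. Then there exist:
\begin{enumerate}[(i)]
\item a Toeplitz flow $X\subseteq\Lambda^\Gamma$ over $\Omega$ and an isomorphism $(K^0(X),[1])\cong(G,u)$;
\item an invariant Borel set $X'\subseteq X$ and an equivariant Borel injection $\psi\colon X'\to Z$ over $\Omega$, such that $\nu_\tau(X')=1$ and $\psi_*\nu_\tau=\mu_\tau$ for every $\tau$. Here $\nu_\tau\in M(X)$ is the measure corresponding to the state $\tau$.
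\end{enumerate}
\end{theorem}

\remark The second condition in \eqref{eq:hyp} is automatic if $Z$ is a subshift. Take $\Gamma=\Z$ and two Toeplitz flows with the same odometer and affinely homeomorphic simplices. The theorem gives a third Toeplitz flow that is strong orbit equivalent to the first and is isomorphic to the second for all invariant measures at once.

\begin{theorem}\label{th:countable}
Let $(G,u)$ be a simple dimension group with $\Q(G,u)=\Q(\Omega)$ and with finitely or countably many extreme states $\tau_1,\tau_2,\dots$. Let $\mathbf T_1,\mathbf T_2,\dots$ be ergodic measure-preserving $\Gamma$-actions on standard probability spaces. The following are equivalent:
\begin{enumerate}[(i)]
\item There is a Toeplitz flow $X\subseteq\Lambda^\Gamma$ over $\Omega$ with $(K^0(X),[1])\cong(G,u)$ and $(X,\nu_{\tau_i})\cong\mathbf T_i$ for all $i$.
\item Each $\mathbf T_i$ has $\Omega$ as a measurable factor, and there is an admissible triple $(G,u,\varphi)$ with $\varphi(\tau_i)=h(\mathbf T_i)$ for all $i$.
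\end{enumerate}
\end{theorem}

For general simplices, neither the continuity of the factor map $Z\to\Omega$ nor the uniformity in \eqref{eq:hyp} can be weakened to the corresponding condition in (ii).

\begin{theorem}\label{th:sharp}
Let $\Gamma=\Z$ and let $\Omega$ be the dyadic odometer. There are a zero-dimensional system $Z$ and a closed face $\cK\subseteq M(Z)$ such that:
\begin{enumerate}[(i)]
\item every ergodic measure in $\cK$ has $\Omega$ as a measurable factor, and the entropy is finite and constant on $\cK$;
\item no Toeplitz flow $X$ admits an affine homeomorphism $\cK\to M(X)$ under which corresponding ergodic measures are isomorphic.
\end{enumerate}
One can take $Z=\{0,1\}^{\Z}$. Alternatively, one can take $Z$ to be a topological extension of $\Omega$.
\end{theorem}

\remark For groups other than $\Z$ we determine the exact range of $K^0$ only modulo infinitesimals. We do not claim that the condition in Theorem \ref{th:groups}(i) is necessary for them.

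\section{Definitions and background results.}\label{sec:def}

\subsection{Odometers and Toeplitz flows}

A \emph{system} is an action of $\Gamma$ by homeomorphisms on a compact metric space. The shift on $\Lambda^\Gamma$ is $(\gamma x)(g)=x(g\gamma)$. A \emph{free odometer} $\Omega=\varprojlim\Gamma/\Gamma_j$ is given by normal subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ of finite indices $p_j$ and with trivial intersection. A \emph{Toeplitz flow over $\Omega$} is a minimal subshift with a factor map onto $\Omega$ that has a one-point fibre. Equivalently, it is the orbit closure of a Toeplitz array and has $\Omega$ as its maximal equicontinuous factor \cite{CP1}. For $\Gamma=\Z$ these are all the non-periodic Toeplitz flows.

An infinite group $\varprojlim\Z/p_j\Z$ is uncountable and has countable torsion. It therefore contains a copy of $\Z^d$ that contains $1$. This justifies the assertion about $\Z^d$ made before Theorem \ref{th:groups}.

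By \cite[Section 3]{CP2}, after passing to a subsequence there are transversals $\{1\}=D_0\subset D_1\subset\cdots$ for the subgroups $\Gamma_j$, with union $\Gamma$, such that
\[
|\gamma D_j\setminus D_j|=o(p_j)\quad(\gamma\in\Gamma),\qquad D_j=\bigsqcup_{c\in D_j\cap\Gamma_i}D_ic\quad(i<j).
\]
These properties pass to further subsequences. We put
\[
C_n=D_{n+1}\cap\Gamma_n,\qquad \partial_n=\{1\}\cup\{c\in C_n: D_n^{-1}D_nc\not\subseteq D_{n+1}\}.
\]
In inductive constructions we pick a later term of the chain and rename it $\Gamma_{n+1}$. The words ``for large $N$'' refer to this choice, with $N=|C_n|=p_{n+1}/p_n$. Note that $|\partial_n|=o(N)$.

Let $\Omega_j$ be the closure of $\Gamma_j$ in $\Omega$. For an extension $Z\to\Omega$, let $Z_j$ be the preimage of $\Omega_j$, so that $Z=\bigsqcup_{d\in D_j}dZ_j$.

\subsection{Invariant measures and entropy}

Write $\mu_j$ for a measure $\mu$ conditioned on $Z_j$. For $\mu\in M(Z)$ we have
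\begin{equation}\label{eq:avg}
\mu=p_j^{-1}\sum_{d\in D_j}d\mu_j .
\end{equation}
For a finite partition $P$ and $E\subseteq\Gamma$, let $P^E=\bigvee_{g\in E}g^{-1}P$. Let $P[j]$ be the partition of $Z_j$ into the nonempty traces of atoms of $P^{D_j}$. Then
\begin{equation}\label{eq:ent}
h(\mu,P)=\inf_j p_j^{-1}H_{\mu_j}(P[j])=\lim_j p_j^{-1}H_{\mu_j}(P[j]).
\end{equation}
Indeed, conditioning on the position in $\Gamma/\Gamma_j$ and tiling a large F\o lner set by translates of $D_j$ shows that each term is at least $h(\mu,P)$. Conversely, for finite $E$ the sets $Ed$, $d\in D_j$, cover all but $o(p_j)$ points of $D_j$ exactly $|E|$ times. Shearer's inequality, concavity and \eqref{eq:avg} then bound the upper limit by $H_\mu(P^E)/|E|$.

\begin{lemma}\label{lem:face}
A continuous affine map from a metrizable Choquet simplex into $M(Z)$ that sends distinct extreme points to distinct ergodic measures is a homeomorphism onto a closed face.
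\end{lemma}

\begin{proof}
The map carries the boundary measure representing a point to the ergodic decomposition of its image, so it is injective. If an invariant measure is dominated by a multiple of a measure $\mu$ in the image, then its ergodic decomposition is absolutely continuous with respect to that of $\mu$. Hence it also lies in the image.
\end{proof}

The next two results are needed only for Theorem \ref{th:countable}.

\begin{theorem}[Seward {\cite[Section 1]{Se}}]\label{th:seward}
A free ergodic action of a countably infinite amenable group, whose entropy is less than the Shannon entropy of a probability vector, has a generating partition with that distribution.
\end{theorem}

\begin{theorem}[Lazar \cite{L}]\label{th:lazar}
Let $\Psi$ be a lower semicontinuous map from a Choquet simplex to the nonempty closed subsets of a Banach space, and suppose that its graph is convex. Then $\Psi$ has a continuous affine selection.
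\end{theorem}

Any continuous affine selection over a closed face can be extended. To see this, replace the values of $\Psi$ on that face by the selected singletons, which preserves the hypotheses.

\subsection{Dimension groups}

For a zero-dimensional system $X$, the group $K^0(X)$ is the quotient of $C(X,\Z)$ by the subgroup generated by the functions $f-f\circ\gamma$. Its positive cone consists of the classes of nonnegative functions, and its unit is $[1]$. Its states are given by the invariant measures.

We use the following facts from \cite{E}. Let $(G,u)$ be a noncyclic simple dimension group, and put $\hat g(\tau)=\tau(g)$. The functions $\hat g$ are uniformly dense among the continuous affine functions on the metrizable Choquet simplex $S_u(G)$. A nonzero $g$ is positive exactly when $\hat g>0$ everywhere. The kernel of $g\mapsto\hat g$ is $\Inf(G)$. Conversely, a countable torsion-free abelian group mapped onto a dense group of continuous affine functions on a Choquet simplex becomes a simple dimension group under this strict order. If its unit maps to $1$, that simplex is its state space.

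The \emph{rational subgroup} is $\Q(G,u)=\{m/n\in\Q: mu\in nG\}$.

\begin{theorem}[H\o ynes {\cite[Theorem 2.3]{H}}]\label{th:ers}
If $\Q(G,u)$ is noncyclic, then $G=\varinjlim\Z^{V_k}$ with strictly positive connecting matrices, and $u$ is represented at level $k$ by a constant vector $(q_k,\dots,q_k)$.
\end{theorem}

We fix such a presentation and write $e_v\in G^+\setminus\{0\}$ for the class of the basis vector $v\in V_k$. Thus $\sum_{v\in V_k}e_v=u/q_k$. If $\Q(G,u)=\Q(\Omega)$, then $u/p_j\in G$ for all $j$, and each $q_k$ divides $p_j$ for large $j$.

\section{Proofs of the main results}

We build flows from hierarchies of words with a constant border, as in \cite{GJ,CP2}. The $K^0$-group depends only on how often each word occurs in the words of the next level. We use the order of these occurrences to encode $Z$. The encoding is by counting and the marriage lemma, in the tradition of Ornstein and Krieger. The use of closed faces follows \cite{D2}.

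A \emph{hierarchy} consists of nonempty finite sets $W_n$, elements $o_n\in W_n$, and for each $w\in W_{n+1}$ a word $(w(c))_{c\in C_n}$ over $W_n$. Each such word must contain every element of $W_n$, and must equal $o_n$ on $\partial_n$.

The associated system $X$ consists of the sequences $x=(\omega,x^0,x^1,\dots)$, where $\omega\in\Omega$ and $x^n$ maps the coset $\{g:g\omega\in\Omega_n\}$ into $W_n$, subject to
\[
x^n(cg)=x^{n+1}(g)(c)\qquad(c\in C_n,\ g\omega\in\Omega_{n+1}).
\]
It has the product topology, and $\Gamma$ acts by translating $\omega$ and shifting each $x^n$. For $w\in W_n$ put $B_w=\{x\in X_n:x^n(1)=w\}$. This set is nonempty by compactness. Since $cB_w\subseteq B_{w(c)}$ for $w\in W_{n+1}$, the tower partitions $\cQ_n=\{dB_w:d\in D_n,\ w\in W_n\}$ are nested.

\begin{lemma}\label{lem:hier}
The partitions $\cQ_n$ generate the topology, and $X$ is a minimal almost one-to-one extension of $\Omega$. Moreover $K^0(X)=\varinjlim\Z^{W_n}$, where the connecting matrices count occurrences and $w$ corresponds to $[1_{B_w}]$.

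Suppose in addition that $W_0=\Lambda$ and that, for each $n$:
\begin{enumerate}[(i)]
\item distinct elements of $W_{n+1}$ have distinct words;
\item there are $o_n'\neq o_n$ and $R^0,R^1\subseteq C_n$ such that all these words equal $o_n$ on $R^0$ and $o_n'$ on $R^1$, and
\begin{equation}\label{eq:marker}
R^0\gamma\cap R^1\Gamma_{n+1}\neq\varnothing\qquad(\gamma\in\Gamma_n\setminus\Gamma_{n+1}).
\end{equation}
\end{enumerate}
Then $x\mapsto x^0$ identifies $X$ with a Toeplitz flow in $\Lambda^\Gamma$.
\end{lemma}

\begin{proof}
Let $\gamma\in D_n$, $d\in D_{n+1}$ and $w\in W_{n+1}$. Let $d'\in D_{n+1}$ represent $\gamma d$ modulo $\Gamma_{n+1}$. We claim that $\gamma dB_w$ and $d'B_w$ lie in the same atom of $\cQ_n$. This is clear if $d'=\gamma d$. Otherwise $\gamma^{-1}d'\notin D_{n+1}$, so $d'=d''c$ with $d''\in D_n$ and $c\in\partial_n$. Both sets then lie in $d'X_{n+1}\subseteq d''B_{o_n}$.

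By the claim, the atoms containing $x$ determine those containing each $\gamma x$, and hence determine $x$. So the $\cQ_n$ generate the topology. Every orbit passes through a tower of $\cQ_{n+1}$ and therefore meets every atom of $\cQ_n$, which gives minimality. The fibre over the identity of $\Omega$ lies in $\bigcap_nB_{o_n}$ and is a single point.

Send a $\cQ_n$-measurable function $f\in C(X,\Z)$ to the vector of its sums over the towers. This defines a homomorphism onto $\varinjlim\Z^{W_n}$ that maps the nonnegative functions onto the positive cone. A function with zero tower sums is a sum of coboundaries. Conversely, since $d\mapsto d'$ is a permutation, the claim shows that $f$ and $f\circ\gamma$ have the same tower sums at high levels. This identifies $K^0(X)$.

Now assume (i) and (ii), and let $x^n=y^n$. The domains of $x^{n+1}$ and $y^{n+1}$ are $\Gamma_{n+1}\gamma g$ and $\Gamma_{n+1}g$ for some $g\in\Gamma$ and $\gamma\in\Gamma_n$. Then $x^n$ equals $o_n$ on $R^0\gamma g$ and $o_n'$ on $R^1\Gamma_{n+1}g$. By \eqref{eq:marker} the domains coincide, and (i) gives $x^{n+1}=y^{n+1}$. Thus $x^0$ determines all the $x^n$, and their domains determine $\omega$.
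\end{proof}

Let $\Q(G,u)=\Q(\Omega)$. A \emph{weighting} of $W_n$ is a map $m_n\colon W_n\to G^+\setminus\{0\}$ with sum $u/p_n$. We extend it linearly to $\Z^{W_n}$. For large $k$ we can write
\[
m_n(w)=\sum_{v\in V_k}b_v(w)e_v,\qquad b_v(w)\geq1,\qquad \sum_wb_v(w)=q_k/p_n,
\]
with $b\colon\Z^{W_n}\to\Z^{V_k}$ vanishing on $\ker m_n$. This is possible because only finitely many relations in $G$ are involved. We call $(k,b)$ a \emph{chart} for $m_n$.

Given a chart, $s=p_{n+1}/q_k$ is an integer for large $N$. A \emph{type} is a vector $t=(t_v)_{v\in V_k}$ of nonnegative integers with sum $s$. There are at most $(s+1)^{|V_k|}$ types. A word over $W_n$ \emph{has type $t$} if each $w$ occurs in it exactly
\[
\kappa_t(w)=\sum_vt_vb_v(w)
\]
times. Note that $\kappa_t(w)\geq s$ and $\sum_w\kappa_t(w)=N$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}[(i)]
\item If $r_v\in G^+$ for $v\in V_k$ and $\sum_vr_v\in sG$, then there are $g_t\in G^+$, indexed by the types, with $r_v=\sum_tt_vg_t$ for all $v$.
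\item Suppose that a hierarchy has weightings $m_n$ with charts at levels $k_n\to\infty$. Suppose that the word of each $w\in W_{n+1}$ has a type $t(w)$, and that
\begin{equation}\label{eq:exact}
\sum_{w\in W_{n+1}}t_v(w)\,m_{n+1}(w)=e_v\qquad(v\in V_{k_n}).
\end{equation}
Then $[1_{B_w}]\mapsto m_n(w)$ defines an isomorphism $(K^0(X),[1])\cong(G,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a high level, represent the $r_v$ by nonnegative vectors whose sum is divisible by $s$. Each vertex of that level gives a nonnegative integer vector indexed by $V_k$ whose total is divisible by $s$. Split it into types, and let $g_t$ record how often $t$ is used at each vertex.

(ii) By \eqref{eq:exact}, the maps $m_n$ are compatible with the connecting maps. The $n$th connecting map factors through $b$, so it kills $\ker m_n$, and the limit map is injective. It is positive and unital. By \eqref{eq:exact}, the image of the positive cone contains all $e_v$ with $v\in V_{k_n}$, for every $n$. Hence it is $G^+$.
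\end{proof}

Summing \eqref{eq:exact} over $v$ shows that any positive solution $m_{n+1}$ automatically has sum $u/p_{n+1}$.

\begin{lemma}\label{lem:marker}
Let $0<\rho<1/12$. For large $N$ there are disjoint sets $R^0,R^1,J\subseteq C_n$ satisfying \eqref{eq:marker}, with $\partial_n\subseteq R^0$, $|J|=2\lfloor\rho N\rfloor$ and $|R^0\cup R^1\cup J|\leq6\rho N$.
\end{lemma}

\begin{proof}
Identify $C_n$ with $\Gamma_n/\Gamma_{n+1}$, and assume $|\partial_n|\leq\rho N$. Put $\partial_n$ in $R^0$. Independently put each other point in $R^0$ with probability $\rho$, and in $R^1$ with probability $\rho$. For each nontrivial $\gamma$ there are at least $N/3$ disjoint pairs $(c,c\gamma)$, and at least $N/4$ of them avoid $\partial_n$. So \eqref{eq:marker} fails with probability at most $N(1-\rho^2)^{N/4}$, which tends to $0$. Also $|R^0\cup R^1|\leq4\rho N$ with probability tending to $1$. Choose $J$ in the complement.
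\end{proof}

Let $Z$ and $\cK$ be as in Theorem \ref{th:model}. Put $\Delta(P)=\sup_{\mu\in\cK}(h(\mu)-h(\mu,P))$. For $z\in Z_j$ let $\xi_z=p_j^{-1}\sum_{d\in D_j}\delta_{dz}$.

\begin{lemma}\label{lem:typ}
Let $P'$ and $P$ be finite clopen partitions with $P'$ refining $P$. Let $\eta>\Delta(P)$ and $\delta>0$, and let $\mathcal F\subseteq C(Z)$ be finite. For all large $j$ there is $\cA\subseteq P'[j]$ such that:
\begin{enumerate}[(i)]
\item $\mu_j(\bigcup\cA)>1-\delta$ for every $\mu\in\cK$;
\item for each $A\in\cA$ there are $z\in A$ and $\mu^A\in\cK$ with $|\xi_z(f)-\mu^A(f)|<\delta$ for all $f\in\mathcal F$;
\item each atom of $P[j]$ contains at most $e^{\eta p_j}$ members of $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability measure $\xi$ with $\xi(Z_i)>0$, put $\phi_i(\xi)=p_i^{-1}H_{\xi_i}(P'[i]\mid P[i])$. On $M(Z)$ these continuous functions decrease with $i$, by subadditivity and concavity of conditional entropy. By \eqref{eq:ent} their limit is $h(\mu,P')-h(\mu,P)$. Fix $\eta'$ with $\Delta(P)<\eta'<\eta$. By compactness, $\phi_i<\eta'$ on $\cK$ for some $i$.

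Let $U$ be the set of probability measures $\xi$ that satisfy $\phi_i(\xi)<\eta'$ and agree on $\mathcal F$ with some member of $\cK$ up to an error less than $\delta$. This is an open neighbourhood of $\cK$. Let $\cA$ consist of the atoms containing a point $z$ with $\xi_z\in U$. Then (ii) holds.

Suppose that (i) fails for infinitely many $j$, and take a limit of the laws of $\xi_z$ under the offending measures $\mu_j$. The limit is carried by $M(Z)$, has barycentre in $\cK$ by \eqref{eq:avg}, and gives mass at least $\delta$ to the complement of $U$. This is impossible, since a measure with barycentre in a closed face is carried by that face.

An atom of $P'[j]$ is a word of length $p_j/p_i$ over $P'[i]$. For members of $\cA$, its empirical conditional entropy given the underlying word over $P[i]$ is less than $\eta'p_i$. There are at most $(p_j+1)^{|P'[i]|}$ empirical distributions. By the usual bound on multinomial coefficients, each of them accounts for at most $e^{\eta'p_j}$ such words over a given $P[i]$-word. This gives (iii).
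\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
Identify $S_u(G)$ with $\cK$, and put $\mathsf H(x)=-x\log x-(1-x)\log(1-x)$. We construct a weighted hierarchy satisfying all hypotheses of Lemmas \ref{lem:hier} and \ref{lem:alg}(ii).

At stage $n$ we also have a clopen partition $P_n$ of $Z$, a family $\cA_n\subseteq P_n[n]$, a finite set $L_n$ of \emph{labels}, and a number $0<\eps_n\leq2^{-n}/12$. The set $W_n$ contains $\cA_n\times L_n$, and its other elements are called \emph{fillers}. For all $\mu\in\cK$ and $(A,\ell)\in\cA_n\times L_n$ we require
\begin{gather}
p_n|L_n|\,\widehat{m_n(A,\ell)}(\mu)\geq(1-\eps_n)\mu_n(A),\tag{I}\\
\mu_n\big(\textstyle\bigcup\cA_n\big)\geq1-\eps_n/|P_n|,\tag{II}\\
(1-3\eps_n)\log|L_n|>\mathsf H(3\eps_n)+p_n\big(8\eps_n\log a+\Delta(P_n)\big).\tag{III}
\end{gather}
Condition (III) says that the labels can carry the information about $Z$ that has not yet been recorded.

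To start, let $P_0=\cA_0=\{Z\}$ and $W_0=L_0=\Lambda$. Since $\Delta(P_0)<\log a$, (III) holds for small $\eps_0$. Since $\Q(\Omega)$ is dense, we can satisfy (I) with rational multiples of $u$ close to $u/a$.

Assume that stage $n$ is complete. We drop the index $n$ from $P,\cA,L,W,m,\eps,p,C$, and use primes for stage $n+1$. By (II) and (III), $W$ has two distinct elements, which we call $o_n$ and $o_n'$. Since distinct elements have distinct words, $|W|\leq a^p$.

\medbreak\noindent\emph{Step 1: parameters.}
Make the following choices in order.
\begin{itemize}
\item Take $\eta>\Delta(P)$ such that (III) remains true with $\eta$ in place of $\Delta(P)$.
\item Take a chart $(k,b)$ for $m$ with $k\geq n$, and write $V=V_k$, $q=q_k$.
\item Take $\rho>0$ with $6\rho<p/q$, $8\rho|W|\leq\eps$ and $\rho|P|\leq\eps$.
\item Take $0<\eps'\leq2^{-n-1}/12$ with $8\eps'\log a<\rho/(4p)$.
\item Take $\zeta>0$ with $6\zeta<\eps'q\,\hat e_v$ on $\cK$ for all $v\in V$.
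\item Take locally constant functions $f_v$ on $Z$ with $|\mu(f_v)-q\hat e_v(\mu)|<\zeta$ on $\cK$. They exist because the functions $\mu\mapsto\mu(f)$ are dense among the continuous affine functions on $\cK$.
\item Take a clopen partition $P'$ refining $P$, of mesh less than $1/(n+1)$, with $\Delta(P')<\rho/(4p)$. Require that the functions $f_v$ and $1_A$, $A\in P[n]$, be constant on its atoms.
\end{itemize}
Apply Lemma \ref{lem:typ} to these functions with a sufficiently small $\delta$, and then take $N$ large. Further lower bounds on $N$ appear below, and they depend only on the choices already made. We obtain $\cA'\subseteq P'[n+1]$ and measures $\mu^{A'}$.

For $A'\in P'[n+1]$, let $\bar f_v(A')$ be the constant value of $\xi_z(f_v)$ on $A'$. For $c\in C$, let $A_c\in P[n]$ be the atom containing $cA'$. The choice of $\delta$ ensures (II) at stage $n+1$, and also
\begin{equation}\label{eq:fv}
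\|f_v\|_\infty\big(1-\mu_{n+1}(\textstyle\bigcup\cA')\big)<\zeta\quad(\mu\in\cK),\qquad |\bar f_v(A')-\mu^{A'}(f_v)|<\zeta\quad(A'\in\cA'),
\end{equation}
\begin{equation}\label{eq:freq}
\sum_{A\in P[n]}\Big|\frac{\#\{c:A_c=A\}}N-\mu_n^{A'}(A)\Big|<\rho\qquad(A'\in\cA').
\end{equation}

Take $R^0,R^1,J$ from Lemma \ref{lem:marker}, and let $R$ be their union. Among the subsets of $J$ of size $|J|/2$, set aside a different one, $\ell_t$, for each type $t$. Let $L'$ consist of the rest. The number of types is polynomial in $N$ and $2\log2>1$, so $\log|L'|\geq\rho N$ for large $N$. At stage $n+1$ the left side of (III) is thus at least $\frac34\rho N$, and the right side is at most $\log2+\frac12\rho N$. So (III) holds for large $N$.

\medbreak\noindent\emph{Step 2: types and weights.}
The numbers $q\hat e_v(\mu)$, $v\in V$, form a probability vector. So for $A'\in\cA'$ we can choose a type $t(A')$ with
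\[
|t_v(A')/s-q\hat e_v(\mu^{A'})|\leq1/s\qquad(v\in V).
\]
For large $N$ we have $1/s<\zeta$ and $|V|/s<\rho$. Since $b_v(w)\leq q/p=N/s$, it follows that
\begin{equation}\label{eq:counts}
\big|\kappa_{t(A')}(w)/N-p\,\widehat{m(w)}(\mu^{A'})\big|<\rho\qquad(w\in W).
\end{equation}
Also $|t_v(A')/s-\bar f_v(A')|<3\zeta$. By \eqref{eq:avg}, the $\mu_{n+1}$-average of $\bar f_v$ is $\mu(f_v)$. Together with \eqref{eq:fv} this gives
\begin{equation}\label{eq:mean}
\sum_{A'\in\cA'}\mu_{n+1}(A')\,t_v(A')/s\leq q\hat e_v(\mu)+5\zeta\qquad(\mu\in\cK).
\end{equation}

By density, choose $g_{A'}\in G$ with
\[
0<p'|L'|\,\hat g_{A'}(\mu)-(1-\eps')\mu_{n+1}(A')<\zeta/|\cA'|\qquad(\mu\in\cK).
\]
Give $(A',\ell')\in\cA'\times L'$ the type $t(A')$ and the positive weight $g_{A'}$. Then (I) holds at stage $n+1$. Put $r_v=e_v-|L'|\sum_{A'}t_v(A')g_{A'}$. By \eqref{eq:mean},
\[
q\hat r_v\geq q\hat e_v-(1-\eps')(q\hat e_v+5\zeta)-\zeta\geq\eps'q\hat e_v-6\zeta>0 .
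\]
Moreover $\sum_vr_v=s\big(u/p'-|L'|\sum_{A'}g_{A'}\big)\in sG$. Lemma \ref{lem:alg}(i) gives $r_v=\sum_tt_vg_t$. For each $t$ with $g_t\neq0$, add one filler of type $t$ and weight $g_t$, and give it the label $\ell_t$. This defines $W'$ and $m'$, and \eqref{eq:exact} holds exactly in $G$.

\medbreak\noindent\emph{Step 3: words.}
The word of an element with label $\ell'\subseteq J$ will be $o_n$ on $R^0\cup\ell'$ and $o_n'$ on the rest of $R$. This is compatible with any type $t$, because $\kappa_t(w)\geq s>6\rho N\geq|R|$. The multiplicities $\kappa_t^*(w)$ left for $C\setminus R$ do not depend on the label. Complete the word of each filler in any way with these multiplicities.

Call $y\in W^{C\setminus R}$ a \emph{candidate} for $A'\in\cA'$ if it has multiplicities $\kappa^*_{t(A')}$ and if
\begin{equation}\label{eq:match}
A_c\in\cA\quad\text{and}\quad y(c)\in\{A_c\}\times L
\end{equation}
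for at least $(1-3\eps)N$ positions $c\in C\setminus R$. We bound the degrees of this relation on both sides.

Fix $A'$, and for $A\in\cA$ put
\[
\sigma_A=\max\Big\{0,\Big\lfloor N\big((1-\eps)\mu_n^{A'}(A)/|L|-7\rho\big)\Big\rfloor\Big\}.
\]
By (I) and \eqref{eq:counts}, $\kappa^*_{t(A')}(A,\ell)\geq\sigma_A$ for every $\ell\in L$. By \eqref{eq:freq}, we can choose $|L|\sigma_A$ positions outside $R$ at which $A_c=A$. By (II), for large $N$,
\[
|L|\sum_A\sigma_A\geq N\big((1-\eps)^2-7\rho|W|\big)-|W|\geq(1-3\eps)N .
\]
On the positions chosen for $A$, place $\sigma_A$ copies of each $(A,\ell)$ in any order. Fill the remaining positions with the remaining symbols. The number of orders is $(|L|\sigma_A)!/(\sigma_A!)^{|L|}\geq|L|^{|L|\sigma_A}(N+1)^{-|L|}$. Hence $A'$ has at least
\begin{equation}\label{eq:lower}
|L|^{(1-3\eps)N}(N+1)^{-|W|}
\end{equation}
candidates.

Now fix $y$, and count the $A'$ for which it is a candidate. The sequence $(A_c)_{c\in C}$ can be read from $y$ outside a set $E$ of size at most $3\eps N$. There are at most $e^{N\mathsf H(3\eps)}$ choices of $E$, and at most $2^{3\eps N}$ choices of its subset $E'=\{c:A_c\notin\cA\}$. Since $|\cA|\leq a^p$, there are at most $a^{3\eps pN}$ choices of values on $E\setminus E'$. By (II) and \eqref{eq:freq}, $|E'|\leq2\eps N/|P|$, so there are at most $|P|^{p|E'|}\leq e^{\eps pN}$ choices of values on $E'$. The sequence $(A_c)$ determines an atom of $P[n+1]$, which contains at most $e^{\eta pN}$ members of $\cA'$. The total is at most
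\begin{equation}\label{eq:upper}
\exp\Big(N\big(\mathsf H(3\eps)+p(8\eps\log a+\eta)\big)\Big).
\end{equation}

By the choice of $\eta$, \eqref{eq:lower} exceeds \eqref{eq:upper} for large $N$. Hall's marriage lemma therefore gives distinct candidates $y_{A'}$ for the $A'\in\cA'$. Use $y_{A'}$ to complete the word of $(A',\ell')$, for every $\ell'\in L'$. Words with different labels differ on $J$, so all words are distinct. This completes the induction. Lemmas \ref{lem:hier} and \ref{lem:alg} now give assertion (i).

\medbreak\noindent\emph{Step 4: the measurable isomorphism.}
For $x\in X$ define $d_n\in D_n$ and $w_n\in W_n$ by $x\in d_nB_{w_n}$. Then $d_{n+1}=d_nc_n$ with $c_n\in C_n$, and $w_n=w_{n+1}(c_n)$. If $w_n$ is not a filler, let $A_n(x)\in\cA_n$ be its first coordinate. Call $x$ \emph{$n$-good} if $w_{n+1}$ is not a filler and $c_n$ is one of the positions outside $R$ at which its word satisfies \eqref{eq:match}. Let $X'$ be the Borel set of points that are $n$-good for all large $n$.

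Let $\nu\in M(X)$ correspond to $\mu\in\cK$, so that $\nu(B_w)=\widehat{m_n(w)}(\mu)$. By (I) and (II), $w_n$ is a filler with probability at most $2\eps_n$. Given $w_{n+1}$, the position $c_n$ is uniformly distributed. So $x$ fails to be $n$-good with probability at most $2\eps_{n+1}+3\eps_n$. By the Borel--Cantelli lemma, $\nu(X')=1$.

For $x\in X'$ the nonempty compact sets $d_nA_n(x)$ eventually decrease, because $c_nA_{n+1}(x)\subseteq A_n(x)$. Each lies in an atom of $P_n$, so they shrink to a point $\psi(x)$. The map $\psi$ is Borel and commutes with the maps to $\Omega$.

Let $\gamma\in\Gamma$ and $x\in X'$. For large $n$ we have $\gamma\in D_n^{-1}$ and $c_n\notin\partial_n$, so $\gamma d_{n+1}\in D_{n+1}$. Thus, for large $n$, passing from $x$ to $\gamma x$ replaces $d_n$ by $\gamma d_n$ and preserves $w_n$ and $c_n$. Hence $X'$ is invariant and $\psi$ is equivariant.

Suppose $\psi(x)=\psi(y)$. Then $x$ and $y$ have the same $d_n$ for all $n$, and the same $A_n$ for large $n$. Outside $J$, the word of $(A',\ell')$ depends only on $A'$. Since $c_n\notin J$ for large $n$, the two points have the same $w_n$ for large $n$. So $x=y$.

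Finally, let $U\subseteq Z$ be clopen. For large $n$ it is a union of atoms of $P_n$. By (I), $\nu(d_n=d,\ A_n=A)\geq(1-\eps_n)\mu(dA)$ for $d\in D_n$ and $A\in\cA_n$. By (II),
\[
\nu\{x:\ w_n\text{ is not a filler and }d_nA_n(x)\subseteq U\}\geq(1-\eps_n)(\mu(U)-\eps_n).
\]
Letting $n\to\infty$ gives $\psi_*\nu(U)\geq\mu(U)$. The same holds for $Z\setminus U$, so $\psi_*\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:groups}]
(i) By Theorem \ref{th:model}, it suffices to find a closed face satisfying \eqref{eq:hyp} with entropy function $\varphi$. We insert random letters into a flow of entropy zero, an idea that goes back to Williams \cite{W}.

First we build that flow. Let $W_0$ be one point, of weight $u$. Given $W_n$ and $m_n$, choose $o_n\in W_n$ and a chart at a level $k\geq n$. Take $N$ large and apply Lemma \ref{lem:alg}(i) to $r_v=e_v$. Let $W_{n+1}$ be the set of types with $g_t\neq0$. Give $t$ the weight $g_t$ and any word of type $t$ that equals $o_n$ on $\partial_n$. For large $N$ this is possible, and $\log|W_{n+1}|\leq p_{n+1}/(n+1)$. The resulting system $Y$ has $(K^0(Y),[1])\cong(G,u)$. By \eqref{eq:ent}, all its invariant measures $\lambda_\tau$ have entropy zero.

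An upper semicontinuous affine function is the infimum of the downward directed family of continuous affine functions strictly above it \cite[Section I.1]{A}. By metrizability and density there are $u=g_0>g_1>\cdots>0$ in $G$ with $\hat g_n\downarrow\varphi/\log a$. Choose clopen sets $Y=F_0\supseteq F_1\supseteq\cdots$ with $[1_{F_n}]=g_n$. To do so, represent $g_{n+1}$ at a high level by a vector between $0$ and the tower sums of $1_{F_n}$, and select that many floors of $F_n$ in each tower. The set $F=\bigcap_nF_n$ has $\lambda_\tau(F)=\varphi(\tau)/\log a$.

We define a locally constant map $\chi\colon Y\setminus F\to\Lambda$ successively on the sets $Y\setminus F_n$. Once it is defined on $Y\setminus F_n$, let $\mu_\tau^n$ be the law of the following pair $(y,x)\in Y\times\Lambda^\Gamma$. The point $y$ has law $\lambda_\tau$. If $gy\notin F_n$, then $x(g)=\chi(gy)$. The other letters of $x$ are independent and uniform. The map $\tau\mapsto\mu_\tau^n$ is continuous and affine. Fix a metric for the weak* topology. We claim that $\chi$ can be extended so that $\mu^{n+1}_\tau$ is within $2^{-n}$ of $\mu^n_\tau$ for all $\tau$.

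Choose $i$ so large that $F_n$, $F_{n+1}$ and $\chi|_{Y\setminus F_n}$ are $\cQ_i$-measurable. For $w\in W_i$ put $E_w=\{d\in D_i:dB_w\subseteq F_n\setminus F_{n+1}\}$. Split $B_w$ into clopen sets $B_{w,\alpha}$, $\alpha\in\Lambda^{E_w}$, by dealing out cyclically its floors in each tower of a much higher level. These sets have nearly equal measures, uniformly in $\tau$. Put $\chi=\alpha(d)$ on $dB_{w,\alpha}$ for $d\in E_w$. Conditioned on $y\in Y_i$, the laws of $(w,x|_{D_i})$ under $\mu^n_\tau$ and $\mu^{n+1}_\tau$ are then as close as we wish. By \eqref{eq:avg} and the F\o lner property, such a law determines an invariant measure up to an error that tends to $0$ with $i$. This proves the claim.

The uniform limit $\tau\mapsto\mu_\tau$ is continuous and affine. Since $\lambda_\tau(F_n\setminus F)\to0$, the measure $\mu_\tau$ is given by the same recipe with $F$ in place of $F_n$. It projects to $\lambda_\tau$. For extreme $\tau$ it is ergodic, being a factor of the product of $\lambda_\tau$ with a Bernoulli shift. By Lemma \ref{lem:face}, $\tau\mapsto\mu_\tau$ is a homeomorphism onto a closed face. The Abramov--Rokhlin formula \cite{WZ} gives $h(\mu_\tau)=\lambda_\tau(F)\log a=\varphi(\tau)$. Since $Y$ has entropy zero, the partition by the letter $x(1)$ carries all the entropy. Since $\varphi$ attains its maximum, \eqref{eq:hyp} holds.

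(ii) Given such a triple, extend $r\mapsto ru$ to a surjection of $G'=\Q(\Omega)\oplus\bigoplus_{\N}\Z$ onto $G$. Give $G'$ the strict order and the unit $u'=(1,0)$. It is a simple dimension group with $\Q(G',u')=\Q(\Omega)$ and $G'/\Inf(G')=G$. Apply (i) to it.

Conversely, let $X\subseteq\Lambda^\Gamma$ be a Toeplitz flow over $\Omega$. A locally constant real function $f$ has the same invariant integrals as $f_j=1_{X_j}\sum_{d\in D_j}f\circ d$. Rounding $f_j$ down changes these integrals by at most $1/p_j$. If all the integrals are positive, then $f_j\geq0$ for large $j$, since limits of the measures $\xi_z$ are invariant. By minimality, a nonzero $f\geq0$ has positive integrals. Thus $K^0(X)/\Inf$ is a dense group of continuous affine functions on $M(X)$ with the strict order. It is therefore a simple dimension group, and it contains $[1_{X_j}]=1/p_j$.

The entropy function of a subshift is affine and upper semicontinuous. Only the uniform Bernoulli measure has entropy $\log a$, and its support is not minimal. So the triple is admissible.
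\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Z}]
For a Toeplitz flow, $K^0$ is a simple dimension group with noncyclic rational subgroup \cite[Theorem 2.3]{H}. The conditions on $h_X$ were just checked. For the converse, apply Theorem \ref{th:groups}(i) to the odometer with $\Q(\Omega)=\Q(G,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:countable}]
If (i) holds, then (ii) holds with $\varphi=h_X$. Assume (ii). Embed $M=M(\Omega\times\Lambda^\Gamma)$ affinely and continuously in $\ell^2$. Let $\beta\in M$ be the product of Haar measure with the uniform Bernoulli measure. On $M$, entropy is carried by the letter partition and is affine and upper semicontinuous.

We first show that any $\nu\in M$ with $h(\nu)>h(\mathbf T_i)$ is a limit of measures isomorphic to $\mathbf T_i$. The group $\Gamma_j$ acts freely and ergodically on the part of $\mathbf T_i$ over $\Omega_j$, with entropy $p_jh(\mathbf T_i)$. By \eqref{eq:ent}, this is less than the entropy of the law of $x|_{D_j}$ under $\nu_j$. Theorem \ref{th:seward} gives a generator for this action, indexed by $\Lambda^{D_j}$ and with that law. Writing its symbols along the tower of shape $D_j$ embeds $\mathbf T_i$ in $\Omega\times\Lambda^\Gamma$. By \eqref{eq:avg}, the image measures tend to $\nu$ as $j\to\infty$.

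We now construct distinct measures $\alpha_i\in M$ isomorphic to $\mathbf T_i$, and continuous affine maps $\Phi_n\colon S_u(G)\to M$ with
\[
h(\Phi_n(\tau))\geq\varphi(\tau)\ \text{ for all }\tau,\qquad\Phi_n(\tau_i)=\alpha_i\ \text{ for }i\leq n.
\]
Let $\Phi_0\equiv\beta$. For small $r>0$, the measure $(1-r)\Phi_{n-1}(\tau_n)+r\beta$ has entropy greater than $h(\mathbf T_n)$. It is non-ergodic or equal to $\beta$, so it is none of the earlier $\alpha_i$. Hence we can choose a new $\alpha_n$ at distance less than $2^{-n}$ from $\Phi_{n-1}(\tau_n)$. Let $\Psi(\tau)$ be the closure of
\[
\{\nu\in M: h(\nu)\geq\varphi(\tau),\ \|\nu-\Phi_{n-1}(\tau)\|<2^{-n}\}.
\]
The graph of $\Psi$ is convex. If $\nu$ belongs to the displayed set and $r>0$ is small, then $(1-r)\nu+r\beta$ belongs to the corresponding set for all $\tau'$ near $\tau$, because $\varphi$ is upper semicontinuous. So $\Psi$ is lower semicontinuous. Theorem \ref{th:lazar} gives a selection $\Phi_n$ with the required values on the face spanned by $\tau_1,\dots,\tau_n$.

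Let $\Phi$ be the uniform limit of the $\Phi_n$, or the last of them if there are finitely many. By Lemma \ref{lem:face}, it is a homeomorphism onto a closed face whose ergodic measures are the $\alpha_i$. On this face the entropy is at most $\max\varphi<\log a$, so Theorem \ref{th:model} applies.
\end{proof}

\section{Examples}

In this section $\Gamma=\Z$ and $\Omega$ is the dyadic odometer. For an ergodic measure, let $\cO$ be the $\sigma$-algebra generated by the eigenfunctions whose eigenvalues are dyadic roots of unity, and let $\Pi$ be the Pinsker algebra. We first record two restrictions on Toeplitz flows, and then construct families of measures that violate them.

\begin{lemma}\label{lem:Gdelta}
Let $X$ be a Toeplitz flow over $\Omega$.
\begin{enumerate}[(i)]
\item The ergodic measures for which $\cO$ is the full $\sigma$-algebra form a $G_\delta$-set.
\item If $h_X$ is constant, the ergodic measures with $\Pi=\cO$ form a $G_\delta$-set.
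\end{enumerate}
\end{lemma}

\begin{proof}
For every ergodic measure, $\cO$ is the pullback of the Borel sets of $\Omega$. The entropy of a clopen partition, conditioned on a fixed countable family of clopen sets, is upper semicontinuous in the measure. The zero set of a nonnegative upper semicontinuous function is a $G_\delta$-set, and so is the set of ergodic measures. Applying this to $H_\mu(P\mid\cO)$, where $P$ is the letter partition, gives (i).

For (ii), let $Q=P^{[0,k)}$ and $\mathcal F_n=P^{(-\infty,-n)}$. Then
\[
H_\mu(Q\mid\mathcal F_n)+H_\mu(P^{[-n,0)}\mid Q\vee\mathcal F_n)=(n+k)h(\mu).
\]
Both summands are upper semicontinuous and their sum is constant, so both are continuous. Since $\mathcal F_n\downarrow\Pi$, the function $H_\mu(Q\mid\Pi)=\sup_nH_\mu(Q\mid\mathcal F_n)$ is lower semicontinuous. As $\cO\subseteq\Pi$, the difference $H_\mu(Q\mid\cO)-H_\mu(Q\mid\Pi)$ is nonnegative and upper semicontinuous. It vanishes for all $k$ exactly when the whole process is independent of $\Pi$ given $\cO$, that is, when $\Pi=\cO$.
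\end{proof}

Both examples are indexed by the Cantor set of subsets $\theta\subseteq\N=\{1,2,\dots\}$. We write $\theta_n=\theta\cap[1,n]$. The letter $F$ denotes a finite subset of $\N$, and $F'=F\cup\{n\}$ with $n$ larger than all elements of $F$. Distances between measures on $\{0,1\}^{\Z}$ refer to a fixed weak* metric.

\begin{example}\label{ex:one}
\emph{A continuous family $(\mu_\theta)$ of ergodic measures of entropy zero on $\{0,1\}^{\Z}$, all having $\Omega$ as a factor, such that $\cO$ is the full $\sigma$-algebra exactly when $\theta$ is finite.}

Let $M_k=M(\Z/2^k\Z\times\{0,1\}^{\Z})$. Let $I_k\subseteq M_k$ consist of the laws of $(\omega\bmod2^k,(f(\omega+i))_{i\in\Z})$, where $\omega$ has Haar distribution and $f\colon\Omega\to\{0,1\}$ is a Borel function with irrational integral. Every proper factor of $\Omega$ is finite, so such an $f$ generates.

The set $I_k$ is dense in $M_k$. Indeed, given a measure in $M_k$, approximate its law of $x|_{[0,2^l)}$ at phase $0$ by dyadic rationals, with $l$ large. Concatenating words in these proportions defines a continuous $f$, which we then change on a set of small irrational measure.

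Consider the ergodic measures of entropy zero in $M_k$ for which the phase is a function of $x$. They form a $G_\delta$-set $\bigcap_rU_{k,r}$, with $U_{k,r}$ open, and this set contains $I_k$. For each $F$, with $k=|F|$, we choose $\alpha_F\in I_k$ and a closed neighbourhood $N_F\subseteq M_k$ of it such that:
\begin{enumerate}[(a)]
\item for each measure in $N_F$, the probability that $x(0)=1$ given any phase lies in $(\frac13,\frac23)$, and the projection to $M_l$ lies in $U_{l,r}$ for $l,r\leq k$;
\item $N_{F'}$ projects into $N_F$, and the $x$-marginals of its members are within $2^{-n}$ of that of $\alpha_F$.
\end{enumerate}
To pass from $F$ to $F'$, lift $\alpha_F$ to $M_{k+1}$ relatively independently over $\Z/2^k\Z$. Take $\alpha_{F'}\in I_{k+1}$ close to this lift, and take $N_{F'}$ small.

The $x$-marginals of $\alpha_{\theta_n}$ converge uniformly in $\theta$ to a continuous family $\mu_\theta$. For finite $\theta$, the measure $\mu_\theta$ is isomorphic to $\Omega$. For infinite $\theta$, compactness gives an invariant measure on $\Omega\times\{0,1\}^{\Z}$ that projects into every $N_{\theta_n}$. By (b), its $x$-marginal is $\mu_\theta$. By (a), $\mu_\theta$ is ergodic of entropy zero, $\omega$ is a function of $x$, and $x(0)$ is not a function of $\omega$.
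\end{example}

\begin{example}\label{ex:two}
\emph{A continuous family $(\mu_\theta)$ of ergodic measures of constant finite entropy on a zero-dimensional extension of $\Omega$, such that $\Pi=\cO$ exactly when $\theta$ is finite.}

The nonatomic weakly mixing measures on $\{0,1\}^{\Z}$ form a $G_\delta$-set $\bigcap_rU_r$, with $U_r$ open. It contains the dense set of Markov measures of finite order with positive transition probabilities. For every $\delta>0$, the measures of entropy less than $\delta$ form a dense open set. We can therefore choose such Markov measures $\alpha_F$ and closed neighbourhoods $N_F\subseteq\bigcap_{r\leq|F|}U_r$ of them, with $N_{F'}\subseteq N_F$, so that every member of $N_{F'}$ is within $2^{-n}$ of $\alpha_F$ and has entropy less than $h(\alpha_F)/2$.

The family $\alpha_\theta=\lim_n\alpha_{\theta_n}$ is continuous. For infinite $\theta$, the measure $\alpha_\theta$ is nonatomic and weakly mixing, and has entropy $0=\lim_nh(\alpha_{\theta_n})$.

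We restore the lost entropy in further coordinates. Let $\beta_{\theta,n}$ be a two-symbol Bernoulli measure, possibly degenerate, that depends only on $\theta_n$ and has entropy $h(\alpha_{\theta_{n-1}})-h(\alpha_{\theta_n})$. Put
\[
\mu_\theta=\mathrm{Haar}_\Omega\times\alpha_\theta\times\prod_{n\geq1}\beta_{\theta,n}.
\]
These measures are ergodic, depend continuously on $\theta$, and all have entropy $h(\alpha_\varnothing)$. For finite $\theta$ we have the product of $\Omega$ with a K-system, so $\Pi=\cO$. For infinite $\theta$, the Pinsker algebra contains the nontrivial weakly mixing factor $\alpha_\theta$, so $\Pi\neq\cO$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
In either example, let $\cK$ be the closed convex hull of the compact set $\{\mu_\theta\}$ of ergodic measures. It is a closed face, by Lemma \ref{lem:face} applied to the simplex of probability measures on that set, and it satisfies (i).

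Suppose that a Toeplitz flow $X$ and a homeomorphism as in (ii) exist. The odometer of $X$ is an infinite factor of $\mu_\varnothing$, whose eigenvalues are the dyadic roots of unity. So this odometer is $\Omega$. Also $h_X$ is constant. Pulling back the relevant set of Lemma \ref{lem:Gdelta} shows that the finite subsets of $\N$ form a $G_\delta$-set in the Cantor set of all subsets. They form a countable dense set, so this contradicts Baire's theorem.
\end{proof}

\end{document}
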